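# Bipartite Diophantine tuples and the logarithmic barrier for perfect powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ne0$ and any five distinct positive integers $a_i$, we show that the number of positive integers $b$ for which all $a_ib+n$ are squares is bounded in terms of $n$ alone. This settles the boundedness problem for bipartite Diophantine tuples and the remaining case of a conjecture of Hajdu and Sárközy. We also prove that a Diophantine tuple with property $D_k(n)$ has $O_k(\log|n|/\log\log|n|)$ elements, and that a subset of $\{1,\dots,N\}$ whose pairwise sums are squares has $O(\log N/\log\log N)$ elements. In both problems the best previous bounds were logarithmic.

## 1. Introduction

Let $k\ge2$ and $n\ne0$ be integers. Let $M_k(n)$ be the largest size of a set of positive integers in which $ab+n$ is a $k$-th power for all distinct elements $a,b$. A pair $(A,B)$ of sets of positive integers has *property $BD_k(n)$* if $ab+n$ is a $k$-th power for all $a\in A$ and $b\in B$.

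### Previous results

**Bipartite tuples.** For $k\ge3$, Yip [15] proved that property $BD_k(n)$ implies $\min(|A|,|B|)\ll_k\log(|n|+1)$. For $k=2$ no bound was known, even for $n=\pm1$; see [2, 13, 16]. Tsang and Yip [13, Question 1.3] ask for the least $\ell$ such that $|A|=\ell$ forces $|B|$ to be bounded in terms of $k$ and $n$. They note that for $k=2$ no such $\ell$ is known, and that the Caporaso–Harris–Mazur uniformity conjecture predicts $\ell\le5$.

Two other problems were blocked by this one.

- Batta, Hajdu and Pongrácz [2] showed that among any $N$ positive integers at most $3N^2/8$ pairs make $ab+1$ a square. They conjectured the bound $o(N^2)$.
- Hajdu and Sárközy [9] conjectured that a set obtained from $\{x^k+1\}$ by changing $o(X^{1/k})$ elements up to $X$ is never a product set $AB$ with $|A|,|B|\ge2$. Yip [16] proved this for $k\ge3$, leaving $k=2$ open.

**Logarithmic bounds.** Dujella [6] proved $M_2(n)\ll\log(|n|+1)$. The best general bound is Yip's $(2+o(1))\log|n|$ [14]; see [7] for a recent account and for special $n$. For $k\ge3$ the best bounds are also of order $\log|n|$ [5, 15].

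The additive analogue is a problem of Erdős and Moser. Rivat, Sárközy and Stewart [12] proved that a subset of $\{1,\dots,N\}$ whose pairwise sums are squares has $O(\log N)$ elements. Gyarmati [8] proved $\min(|A|,|B|)\ll_k\log N$ when $A,B\subset\{1,\dots,N\}$ and $A+B$ consists of $k$-th powers. To my knowledge, none of these orders of magnitude has been improved unconditionally.

### New results

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. For any $n\neq0$ and any five distinct positive integers $a_1,\dots,a_5$, fewer than $17000$ integers $b\ge(2|n|)^{C_0}$ make all five numbers $a_ib+n$ squares.*

Thus $\ell\le5$ holds unconditionally for $k=2$.

**Corollary 2.** *Fix $n\ne0$.*

*(a) Among any $N$ positive integers, only $O_n(N^{9/5})$ pairs make $ab+n$ a square.*

*(b) A set of positive integers that differs from $\{x^2-n\}\cap\mathbb N$ in $o(X^{1/2})$ elements up to $X$ is not of the form $AB$ with $A,B\subset\mathbb N$ and $|A|,|B|\ge2$. In particular, the Hajdu–Sárközy conjecture holds for $k=2$.*

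Write $\operatorname{ht}(u/v)=\log\max(|u|,|v|)$ for coprime integers $u,v$, and define the cross-ratio
$$r(a,a';b,b')=\frac{(b-a)(b'-a')}{(b'-a)(b-a')}.$$

**Theorem 3.** *Let $h\ge3$, and let $A,B$ be disjoint sets of rationals of height at most $h$. Suppose that $r(a,a';b,b')$ is a $k$-th power in $\mathbb Q$ for all $a,a'\in A$ and $b,b'\in B$. Then $\min(|A|,|B|)\ll_k h/\log h$.*

**Corollary 4.** *Let $k\ge2$.*

*(a) If $(A,B)$ has property $BD_k(n)$, then*
$$\min(|A|,|B|)\ll_k\frac{\log(16|n|)}{\log\log(16|n|)}.$$
*The same bound holds for $M_k(n)$.*

*(b) If $N\ge16$, $A,B\subset\{1,\dots,N\}$ and $A+B$ consists of $k$-th powers, then*
$$\min(|A|,|B|)\ll_k\frac{\log N}{\log\log N}.$$
*The same bound holds for the size of a subset of $\{1,\dots,N\}$ in which all sums of two distinct elements are $k$-th powers.*

The quantities in Corollary 4 are conjectured to be $O_k(1)$. We do not prove that, and we do not decide whether three or four numbers $a_i$ suffice in Theorem 1.

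### Method

Theorem 1 follows the Thue–Siegel–Evertse scheme that Akhtari, Saradha and Sharma [1] use for Thue inequalities. A gap principle pushes solutions apart, while Padé approximants evaluated at one large solution exclude any much larger one. For squares, eliminating $b$ gives Pell equations, for which the usual gap principle is too weak. We obtain a strong one by using many equations at once. Our approximants come from contour integrals of the type used by Rickert [11] and Bennett [3]. Lemma 6 is a variant of [13, Proposition 3.1], with the smaller exponent that we need.

For Theorem 3 we use multipoint Padé interpolation of a product of binomial functions to prove a gap principle at all places simultaneously. It bounds the largest eigenvalue of a Hermitian matrix, in the spirit of Mumford's inequality [10] and the determinant method [4]. A third-moment positivity, modelled on the Krein conditions for strongly regular graphs, then controls the negative eigenvalues as well.

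## 2. Proofs of Theorem 1 and Corollary 2

Fix $n\ne0$. Call positive integers $a,b$ *neighbours* if $ab+n$ is a square. Throughout this section $Y\ge Y_0:=(2|n|)^{C_0}$. We take $C_0$ so large that each of the finitely many factors $c|n|^{c}$, with $c$ absolute, that we absorb below is at most $Y^{1/10}$.

For $b_1<\dots<b_m$ put $F(t)=\prod_j(t-b_j)$ and $\Delta=\prod_{i<j}(b_j-b_i)$. If $a,a'$ are common neighbours of the $b_j$, put $x_j=\sqrt{ab_j+n}$ and $x_j'=\sqrt{a'b_j+n}$.

**Lemma 5 (gap principle).** *Let $3\le m\le18$ and $Y\le a<a'$. If $a,a'$ are common neighbours of $b_1<\dots<b_m\le Y$, then*
$$a'\ge a^{2m-3}\,Y^{-(m-1)(m-2)-1}.$$

*Proof.* The number $J=\Delta\sum_j b_j^{m-3}x_jx_j'/F'(b_j)$ is an integer. The function
$$t^{m-3}\sqrt{(at+n)(a't+n)}\,/F(t)$$
is meromorphic off the segment $\Gamma$ joining $-n/a$ and $-n/a'$, and is $O(|t|^{-2})$ at infinity. Both $t$ and $F(t)$ have constant sign on $\Gamma$. The residue theorem therefore gives
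$$|J|=\frac{\Delta}{\pi}\int_\Gamma\frac{|t|^{m-3}\,|(at+n)(a't+n)|^{1/2}}{|F(t)|}\,dt>0.$$

The segment has length at most $|n|/a$. On it,
$$|t|\le |n|/a\le\tfrac12,\quad |at+n|\le|n|,\quad |a't+n|\le|n|a'/a,\quad |F(t)|\ge2^{-m}\textstyle\prod_j b_j.$$
Also $\Delta/\prod_j b_j\le\prod_{j\ge3}b_j^{j-2}\le Y^{(m-1)(m-2)/2}$. Hence
$$1\le|J|\le(2|n|)^m\sqrt{a'}\,a^{3/2-m}\,Y^{(m-1)(m-2)/2}.$$
Squaring proves the lemma. ∎

**Lemma 6 (Thue–Siegel principle).** *Let $Y^{28}\le a<a'$. If $a,a'$ are common neighbours of $b_1<b_2<b_3\le Y$, then $a'<a^{23}$.*

*Proof.* Suppose that $\sqrt{a'}=a^\theta$ with $\theta\ge23/2$. Put $q=\lfloor4\theta/5\rfloor\ge9$. Then
$$5q/4\le\theta\le7q/4-3.\tag{1}$$
For $s\in\mathbb Z$ let
$$f_s(t)=t^s(at+n)^{q-1}\sqrt{t(at+n)}\,/F(t)^q,$$
with the cut along the segment joining $0$ and $-n/a$. Let $S=\{2q-4,2q-3,2q-2\}$.

*The approximants.* For $s\in S$ and $\{i,i',j\}=\{1,2,3\}$, Taylor expansion gives $4^q\Delta^{2q}\operatorname{Res}_{b_j}f_s=P_{sj}x_j\sqrt{b_j}$, where
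$$P_{sj}=4^q\Delta^{2q}\sum_{e_1+\dots+e_4=q-1}\binom{s+\frac12}{e_1}\binom{q-\frac12}{e_2}\binom{-q}{e_3}\binom{-q}{e_4}\frac{b_j^{s-e_1}a^{e_2}(ab_j+n)^{q-1-e_2}}{(b_j-b_i)^{q+e_3}(b_j-b_{i'})^{q+e_4}}.$$
Since $(1+4z)^{1/2}\in\mathbb Z[[z]]$, each $P_{sj}$ is an integer. Estimating term by term gives
$$|P_{sj}|\le c^qa^{q-1}Y^{s+4q}\le c^qa^{q-1}Y^{6q}$$
with $c$ absolute. For $s\in S$ we have $f_s=O(|t|^{-2})$ at infinity, and $|F|\ge1/8$ on the cut. Integrating around the cut gives
$$\Big|\sum_j\operatorname{Res}_{b_j}f_s\Big|\le8^q(|n|/a)^{s+3/2}|n|^{q-1/2}\le(8|n|^3)^qa^{3-2q}.$$

*The matrix $(P_{sj})$ is nonsingular.* Let $c_1,c_2,c_3$ be constants such that $u_s=\sum_jc_j\operatorname{Res}_{b_j}f_s$ vanishes for $s\in S$. For every $s$, the derivative of $t(at+n)Ff_s$ is $G_sf_s$, where
$$G_s=(s+\tfrac32)(at+n)F+(q+\tfrac12)atF-(q-1)t(at+n)F'.$$
This polynomial has degree at most $4$. Its constant term is nonzero, and its coefficient of $t^4$ is $a(s+5-2q)$.

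Derivatives have zero residues. So $u_s$ is a linear combination of $u_{s+1},\dots,u_{s+4}$, in which $u_{s+4}$ is absent when $s=2q-5$. By downward induction, $u_s=0$ for all $s\le2q-2$. Thus $\sum_jc_j\operatorname{Res}_{b_j}\big(g(1/t)f_0\big)=0$ for every polynomial $g$. As $f_0$ has a pole at each $b_j$, Hermite interpolation gives $c_1=c_2=c_3=0$.

*Conclusion.* For some $s\in S$ the integer $J=\sum_jP_{sj}x_jx_j'$ is therefore nonzero. We have $x_j|x_j'-\sqrt{a'b_j}|\le|n|\sqrt{2a/a'}$, so
$$\begin{aligned}|J|&\le\sqrt{a'}\,(32|n|^3)^qY^{6q}a^{3-2q}+3c^qa^{q-1}Y^{6q}|n|\sqrt{2a/a'}\\&\le\tfrac14Y^{7q}\big(a^{\theta+3-2q}+a^{q-\theta}\big).\end{aligned}$$
Since $Y^{7q}\le a^{q/4}$, (1) gives $|J|\le1/2$, a contradiction. ∎

When $a\ge Y^{28}$, Lemma 5 with $m=18$ gives $a'\ge a^{33}Y^{-273}>a^{23}$. Together with Lemma 6 this proves:

$(\ast)$ *Eighteen distinct positive integers not exceeding $Y$ have at most one common neighbour $\ge Y^{28}$.*

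**Lemma 7.** *If $a_1<a_2<a_3$ have nine common neighbours in $[Y^{0.99},Y]$, then $a_3\ge Y^{5.6}$.*

*Proof.* Put $y_i(t)=\sqrt{a_it+n}$ and consider the six functions
$$1,\quad t,\quad t^2,\quad y_1y_2,\quad ty_1y_2,\quad y_1y_3.$$
Take a nontrivial rational linear combination and multiply its four conjugates under the sign changes of $y_2,y_3$. Since $1,y_1y_2,y_1y_3$ are linearly independent over $\mathbb Q(t)$, the result is a nonzero polynomial of degree at most $8$. So the combination cannot vanish at all nine neighbours. Hence, at some six of them, the determinant $J$ of the six functions is a nonzero integer.

Put $u=n/t$ and $g_i=\sqrt{1+u/a_i}$, so that $y_i=\sqrt{a_it}\,g_i$. Divide each column by its value of $t^2$, extract constants from the rows, and subtract rows. This gives $|J|\le Y^{12}a_1^{3/2}a_2a_3^{1/2}|J'|$, where $J'$ is the determinant of
$$u^2,\quad u,\quad 1,\quad u(g_1g_2-1),\quad g_1g_2-1,\quad ug_1(g_3-g_2)$$
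at six points $u_j$ with $|u_j|\le|n|Y^{-0.99}$.

As a function on the complex polydisc $|u_j|\le1/2$, the determinant $J'$ is holomorphic and $O(a_1^{-2}a_2^{-1})$. It is alternating, so it vanishes to order at least $15$ at the origin. Schwarz's lemma gives $1\le|J|\ll\sqrt{a_3}\,|n|^{15}Y^{12-14.85}$. Thus $a_3\gg|n|^{-30}Y^{5.7}$. ∎

**Proof of Theorem 1.** Let $a_1<\dots<a_5$, and let $B$ be the set of their common neighbours $\ge Y_0$.

Suppose that $[Y^{0.99},Y]$ contains $18$ elements of $B$. Lemma 7 gives $a_3\ge Y^{5.6}$. Lemma 5 with $m=7$ then gives $a_5>a_4\ge a_3^{11}Y^{-31}>Y^{28}$, contradicting $(\ast)$. Consequently each interval $[U,U^{1.01}]$ with $U\ge Y_0$ contains at most $17$ elements of $B$.

We may assume $|B|\ge18$. Now let $Y$ be the eighteenth smallest element of $B$. By $(\ast)$, $a_4<Y^{28}$. Apply Lemma 6 with $a_1,a_2,a_3$ as the three small numbers and $Y^{28}$ in place of $Y$. It shows that the elements of $B$ beyond $Y^{784}$ lie in a single interval $[Z,Z^{23}]$ with $Z\ge Y_0$.

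Since $1.01^{670}>784$ and $1.01^{316}>23$, we get $|B|\le17(1+670+316)<17000$. ∎

**Proof of Corollary 2.** By Theorem 1, any five positive integers have $O_n(1)$ common neighbours. By the Kővári–Sós–Turán theorem, the number of pairs of neighbours in $V\times V'$ is then
$$\ll_n|V||V'|^{4/5}+|V'|\tag{2}$$
for all finite $V,V'\subset\mathbb N$. This gives (a).

For (b), put $\mathcal S=\{x^2-n:x\in\mathbb Z\}\cap\mathbb N$, and suppose that $AB$ differs from $\mathcal S$ in $o(\sqrt X)$ elements up to $X$. Write $A(X),B(X)$ for the counting functions.

Fix $a<a'$ in $A$. Their common neighbours give solutions of $a'x^2-ax'^2=n(a'-a)\neq0$, so there are $O(\log X)$ of them up to $X$. For every other $b\in B$, one of $ab,a'b$ lies in $AB\setminus\mathcal S$. Thus $B(X)=o(\sqrt X)$, and likewise $A(X)=o(\sqrt X)$.

Now count pairs of neighbours $(a,b)\in A\times B$ with $ab\le X$ and $a\le b$. For $U=2^i\le\sqrt X$, (2) shows that those with $U\le a<2U$ number
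$$\ll A(2U)B(X/U)^{4/5}+B(X/U)\ll X^{2/5}U^{1/10}+o\big(\sqrt{X/U}\big),$$
uniformly in $U$. The sum over $U$ is $o(\sqrt X)$, and the case $a\ge b$ is symmetric. But $AB\cap\mathcal S$ has $(1+o(1))\sqrt X$ elements up to $X$, a contradiction. ∎

## 3. A gap principle at all places

From now on, implied constants depend only on $k$. A *configuration* of size $M$ and height at most $h$ is a pair $(A,B)$ as in Theorem 3 with $|A|=|B|=M$. Fix one. The symbol $\mathbb E$ denotes a uniform average.

### Local data

For $a\in A$ and $b\in B$ choose $\xi_{ab}\in\mathbb C$ with $\xi_{ab}^k=b-a$, taking $\xi_{ab}>0$ when $b>a$. Let $K\subset\mathbb C$ be a number field containing all $\xi_{ab}$ and the group $\mu_k$ of $k$-th roots of unity.

Let $p$ run over the primes and $\infty$. Given $p$, let $\sigma$ run over the embeddings $K\to\mathbb C_p$, where $\mathbb C_\infty=\mathbb C$. The product formula reads $\sum_p\mathbb E_\sigma\log|\sigma\gamma|_p=0$ for $\gamma\in K^\times$.

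Put $c_\infty=1/4$, and $c_p=|k|_p^2$ for $p<\infty$. Under every $\sigma$, the binomial series
$$X_{ab}(t)=\xi_{ab}\Big(1+\frac{t-b}{b-a}\Big)^{1/k}\in K[[t-b]]$$
converges on the disc $|t-b|_p<c_p|b-a|_p$, and is bounded above and away from zero there. For $p<\infty$ this follows from $|\binom{1/k}{i}|_p\le c_p^{-i}$.

Define $\ell_p(a;b,b)=0$ and, for $b\ne b'$,
$$\ell_p(a;b,b')=\log^+\frac{c_p\min(|b-a|_p,|b'-a|_p)}{|b-b'|_p}.$$
The rational $(b-a)/(b-b')$ has height $O(h)$. A nonzero integer of size $e^{O(h)}$ has $O(h/\log h)$ distinct prime factors. Hence, for some $R\ll h/\log h$,
$$\sum_p\ell_p(a;b,b')\ll h,\qquad\#\{p:\ell_p(a;b,b')>0\}\le R.\tag{3}$$

If $\ell_p(a;b,b')>0$, the discs of $X_{ab}$ and $X_{ab'}$ both contain $b$ and $b'$. On their intersection both series are analytic $k$-th roots of $t-a$. So there is a unique $\delta=\delta_\sigma(a;b,b')\in\mu_k$ with
$$\sigma X_{ab}=\sigma(\delta)\,\sigma X_{ab'}$$
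on that intersection. Exchanging $b$ and $b'$ replaces $\delta$ by $\bar\delta$.

Suppose that $\ell_p(a;b,b')$ and $\ell_p(a';b,b')$ are both positive. Evaluating at $t=b'$ gives
$$\sigma\Big(\frac{\delta_\sigma(a;b,b')}{\delta_\sigma(a';b,b')}\Big)=\sigma(\eta)\,\beta,\qquad\eta=\frac{\xi_{ab}\xi_{a'b'}}{\xi_{ab'}\xi_{a'b}}.$$
Here $\beta\in\mathbb Q_p$ is a quotient of two binomial series. It is independent of $\sigma$, and it is positive if $p=\infty$. Since $\eta^k=r(a,a';b,b')$ is a rational $k$-th power, $\eta\in\mathbb Q^\times\mu_k$. This gives two facts.

- **(F1)** For fixed $p$, the quotient $\delta_\sigma(a;b,b')/\delta_\sigma(a';b,b')$ depends on $\sigma$ only through $\sigma|_{\mu_k}$.
- **(F2)** If $p=\infty$ and $\max A<\min B$, the quotient is $1$, because $\eta$ is then a positive rational.

### The matrices

For $\mathbf a=(a_1,a_2,a_3,a_4)\in A^4$ put $\ell_p(\mathbf a;b,b')=\min_i\ell_p(a_i;b,b')$. When this is positive, put
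$$\chi_\sigma(b,b')=\delta_1\delta_2\bar\delta_3\bar\delta_4,\qquad\delta_i=\delta_\sigma(a_i;b,b').$$
Otherwise put $\chi_\sigma(b,b')=0$. Define a matrix indexed by $B$:
$$Q_{\mathbf a}(b,b')=\sum_p\ell_p(\mathbf a;b,b')\,\mathbb E_\sigma\chi_\sigma(b,b').$$
It is Hermitian, has zero diagonal, and has entries $O(h)$. It is real if $k=2$.

Call $\mathbf a$ *regular* if
$$\phi(t)=\frac{(t-a_1)(t-a_2)}{(t-a_3)(t-a_4)}$$
has a simple zero or a simple pole. Otherwise either $\phi=1$, or $a_1=a_2$ and $a_3=a_4$. So the proportion of irregular $\mathbf a$ is at most $3/M^2$.

**Proposition 8.** *If $\mathbf a$ is regular, every eigenvalue of $Q_{\mathbf a}$ is at most $C(h+M)$, where $C$ depends only on $k$.*

The proof uses a Schwarz lemma. The *initial term* of a nonzero power series is the lexicographically least among its nonzero terms of least total degree. Initial terms are multiplicative.

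**Lemma 9.** *Let $W\ne0$ be a power series that converges and is bounded on the polydisc $|z_l-b_l|_p<\rho_l$ in $\mathbb C_p^N$. Let its initial term be $\gamma\prod_l(z_l-b_l)^{\nu_l}$. Let $E$ be a set of pairs $\{l,l'\}$ such that $0<|b_l-b_{l'}|_p<\min(\rho_l,\rho_{l'})$ and $W$ vanishes on $z_l=z_{l'}$. Then*
$$|\gamma|_p\prod_l\rho_l^{\nu_l}\le\sup|W|_p\prod_{\{l,l'\}\in E}\frac{|b_l-b_{l'}|_p}{\min(\rho_l,\rho_{l'})}.$$

*Proof.* By shrinking the radii and passing to the limit, we may assume convergence beyond the closed polydisc. Let $\mathcal M$ be the Gauss norm if $p<\infty$. If $p=\infty$, let it be the geometric mean of the absolute value on the torus $|z_l-b_l|=\rho_l$. In both cases $\mathcal M$ is multiplicative, is at most the supremum, and satisfies $\mathcal M(z_l-z_{l'})\ge\rho_l$.

If a series $G$ has initial term $\gamma'\prod(z_l-b_l)^{\nu_l}$, then $|\gamma'|_p\prod\rho_l^{\nu_l}\le\mathcal M(G)$. This is clear for the Gauss norm. For $p=\infty$, Jensen's inequality on lines through the centre reduces it to the lowest homogeneous part of $G$. Jensen's inequality in each variable in turn then proves it.

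Write $W=G\prod_E(z_l-z_{l'})$ with $G$ analytic. The initial term of $G$ has the same exponents $\nu_l$ and has coefficient $\gamma/\prod_E(b_l-b_{l'})$. The lemma follows. ∎

**Proof of Proposition 8.** Let $w\in\mathbb C^B$, with $w$ real if $k=2$. Put $v_b=|w_b|$ and normalise so that $\sum_bv_b=1$. Then $1\le M\|w\|_2^2$, so it suffices to prove
$$w^*Q_{\mathbf a}w\le O\big(h\|w\|_2^2+1\big).\tag{4}$$

For $\zeta\in\mu_k$ put $m_{b\zeta}=v_b+\operatorname{Re}(w_b\zeta)$. Then $0\le m_{b\zeta}\le2v_b$ and $\sum_\zeta m_{b\zeta}=kv_b$. For every $\chi\in\mu_k$,
$$\sum_\zeta m_{b\zeta}\,m_{b',\zeta\chi}=kv_bv_{b'}+\kappa\operatorname{Re}(\bar w_bw_{b'}\chi),\tag{5}$$
where $\kappa=k/2$ for $k\ge3$ and $\kappa=2$ for $k=2$.

Let $D$ be a large integer and put $N=kD$. The notation $O^*$ allows constants depending on everything except $D$.

*Step 1: a nonzero algebraic number.* Put $y_b=X_{a_1b}X_{a_2b}/(X_{a_3b}X_{a_4b})$, so that $y_b^k=\phi$. Let $V$ be the $N$-dimensional $K$-space spanned by the monomials $t^iy^e$ with $0\le i<D$ and $0\le e<k$.

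By regularity, $y^k-\phi$ is irreducible over $K(t)$. So a nonzero $f\in V$ has nonzero norm in $K(t)$. After multiplication by $((t-a_3)(t-a_4))^{k-1}$, this norm is a polynomial of degree at most $N+k-2$. Therefore
$$\sum_{b,\zeta}\operatorname{ord}_{t=b}f\big(t,\zeta y_b(t)\big)\le N+k-2.$$

For each label $(b,\zeta)$, regard the Taylor coefficients of $f(t,\zeta y_b(t))$ at $b$ of orders $0,1,\dots,\lceil Dm_{b\zeta}\rceil$ as functionals on $V$. There are at least $N+k$ of them in total, so by the last inequality they have no common nonzero zero. Choose $N$ of them that form a basis of $V^*$.

Let $N_{b\zeta}$ of the chosen functionals have label $(b,\zeta)$. We have $N_{b\zeta}\le Dm_{b\zeta}+2$ and $\sum N_{b\zeta}=D\sum m_{b\zeta}$, so
$$N_{b\zeta}=Dm_{b\zeta}+O^*(1).\tag{6}$$
List their labels as $(b_l,\zeta_l)$ for $1\le l\le N$, and form
$$W=\det\Big(z_l^i\big(\zeta_ly_{b_l}(z_l)\big)^e\Big)_{(i,e),\,l}\in K[[z_1-b_1,\dots,z_N-b_N]].$$
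The determinant of the chosen functionals is a nonzero coefficient of $W$, and its total degree is the sum of their orders. Hence $W$ has an initial term $\gamma\prod(z_l-b_l)^{\nu_l}$ with $\gamma\in K^\times$ and
$$\sum_l\nu_l\le\sum_{b,\zeta}(Dm_{b\zeta}+2)^2\le4kD^2\|w\|_2^2+O^*(D).\tag{7}$$

*Step 2: the size of $W$.* Fix $p$ and $\sigma$. Let $\varepsilon_p=1$ if $p=\infty$ and $\varepsilon_p=0$ otherwise. Put
$$\rho_p(b)=c_p\min_i|b-a_i|_p,\qquad g(b,b')=\log\max\big(\rho_p(b),\rho_p(b'),|b-b'|_p\big).$$
For $u\in\mathbb R^B$ write $g[u]=\sum_{b,b'}u_bu_{b'}g(b,b')$. We claim that
$$g[u]\le\varepsilon_p\|u\|_1^2\qquad\text{if }\textstyle\sum_bu_b=0.\tag{8}$$

Let $\Phi_s(b,b')$ be the indicator of $|b-b'|_p\le s$ if $p<\infty$, and $\max(0,1-|b-b'|/s)$ if $p=\infty$. These kernels are positive semidefinite. So is the kernel
$$\int_0^T\mathbf 1_{\rho_p(b)\le s}\,\mathbf 1_{\rho_p(b')\le s}\,\Phi_s(b,b')\,\frac{ds}s.$$
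For large $T$ it equals $\log T-g(b,b')-\theta(b,b')$ with $0\le\theta(b,b')\le\varepsilon_p$. This proves (8).

Expand $W$ by Laplace's rule along the $k$ blocks of rows with fixed $e$. There are at most $k^N$ terms. On the polydisc $|z_l-b_l|_p<\rho_p(b_l)$, each term is a product of $k$ Vandermonde determinants in $D$ variables each, times a factor of size $\exp O^*(D)$. On this polydisc we also have
$$\log|z_l-z_{l'}|_p\le g(b_l,b_{l'})+\varepsilon_p\log3.$$

In a given term, let $u_e(b)$ count the variables centred at $b$ in the $e$-th Vandermonde determinant. By (6), the mean $\bar u$ of the $k$ vectors $u_e$ is $Dv+O^*(1)$. Each $u_e-\bar u$ has coordinate sum zero, so (8) gives
$$\sum_eg[u_e]=k\,g[\bar u]+\sum_eg[u_e-\bar u]\le k\,g[\bar u]+4k\varepsilon_pD^2.$$
Consequently
$$\log\sup|\sigma W|_p\le\tfrac12kD^2g[v]+O(\varepsilon_pD^2)+O^*(D).\tag{9}$$

*Step 3: the zeros of $W$.* For $b\ne b'$ abbreviate
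$$\ell(b,b')=\ell_p(\mathbf a;b,b')=\log^+\frac{\min(\rho_p(b),\rho_p(b'))}{|b-b'|_p}.$$
Suppose this is positive. Then two columns of $\sigma W$ with labels $(b,\zeta)$ and $(b',\zeta\chi_\sigma(b,b'))$ coincide when their variables do. Let $E$ be the set of all such pairs of columns. By (5) and (6),
$$\sum_{\{l,l'\}\in E}\ell(b_l,b_{l'})=\frac{D^2}2\sum_{b\ne b'}\ell(b,b')\Big(kv_bv_{b'}+\kappa\operatorname{Re}\big(\bar w_bw_{b'}\chi_\sigma(b,b')\big)\Big)+O^*(D).$$

We have $\rho_p(b)\le\rho_p(b')+|b-b'|_p$, with a maximum in place of the sum when $p<\infty$. Hence
$$g(b,b')-\ell(b,b')\le\log|b-b'|_p+\varepsilon_p\log2\qquad(b\ne b').$$
Lemma 9 and (9) now give
$$\begin{aligned}\log|\sigma\gamma|_p\le{}&\frac{kD^2}2\sum_{b\ne b'}v_bv_{b'}\log|b-b'|_p+\frac{kD^2}2\sum_bv_b^2\log\rho_p(b)-\sum_l\nu_l\log\rho_p(b_l)\\&-\frac{\kappa D^2}2\sum_{b\ne b'}\ell(b,b')\operatorname{Re}\big(\bar w_bw_{b'}\chi_\sigma(b,b')\big)+O(\varepsilon_pD^2)+O^*(D).\end{aligned}$$

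*Step 4: the product formula.* Outside a finite set of places independent of $D$, the coefficients of $W$ are integral and all four sums on the right vanish. At those places the inequality holds with no error term.

Average over $\sigma$ and sum over $p$. The left side and the first sum on the right both contribute zero. Since $\sum_p|\log\rho_p(b)|\ll h$, (7) yields
$$0\le O\big(hD^2\|w\|_2^2\big)-\tfrac12\kappa D^2\,w^*Q_{\mathbf a}w+O(D^2)+O^*(D).$$
Dividing by $D^2$ and letting $D\to\infty$ proves (4). ∎

## 4. Proof of Theorem 3

Let $\omega=(p,\sigma,s)$ with $s>0$, and let $\int d\omega$ stand for $\sum_p\mathbb E_\sigma\int_0^\infty ds$. Put $e_{bb'}(a,\omega)=\delta_\sigma(a;b,b')$ if $s<\ell_p(a;b,b')$, and $e_{bb'}(a,\omega)=0$ otherwise. Then
$$Q_{\mathbf a}(b,b')=\int e_{bb'}(a_1,\omega)\,e_{bb'}(a_2,\omega)\,\overline{e_{bb'}(a_3,\omega)\,e_{bb'}(a_4,\omega)}\;d\omega.$$
The four coordinates of a uniformly random $\mathbf a\in A^4$ are independent. Therefore
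$$\mathbb E_{\mathbf a}Q_{\mathbf a}(b,b')=\int\big|\mathbb E_a\,e_{bb'}(a,\omega)\big|^4d\omega,\tag{10}$$
$$\mathbb E_{\mathbf a}|Q_{\mathbf a}(b,b')|^2=\iint\big|\mathbb E_a\,e_{bb'}(a,\omega)\overline{e_{bb'}(a,\omega')}\big|^4d\omega\,d\omega',\tag{11}$$
$$\mathbb E_{\mathbf a}\operatorname{tr}Q_{\mathbf a}^3=\sum_{b,b',b''}\iiint\big|\mathbb E_a\,e_{bb'}(a,\omega)e_{b'b''}(a,\omega')e_{b''b}(a,\omega'')\big|^4d\omega\,d\omega'\,d\omega''\ge0.\tag{12}$$

### Step 1: the preliminary bound $M\ll h$

The hypotheses are preserved by exchanging $A$ and $B$, and by $t\mapsto-t$. By comparing medians and keeping at least half of each set, we may arrange that $\max A<x<\min B$ for some real $x$.

Let $d_A$ and $d_B$ be the median distances of the two sets from $x$. By symmetry assume $d_A\ge d_B$. Keep the $a$ with $x-a\ge d_A$. Divide $(x,x+d_B]$ into $J>4$ equal intervals, and keep the $b$ in an interval containing the most elements of $B$. After equalising sizes, we have a configuration of size $M'\ge M/(4J)$ in which $\ell_\infty(a;b,b')\ge\log(J/4)$ for all $a$ and all $b\ne b'$.

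For this configuration, (10) and (F2) give $\mathbb E_{\mathbf a}Q_{\mathbf a}(b,b')\ge\log(J/4)$ for $b\neq b'$. Sum over $b,b'$. Use Proposition 8 with the all-ones vector for regular $\mathbf a$, and the bound $O(h)$ on the entries for irregular $\mathbf a$. We obtain
$$M'(M'-1)\log(J/4)\le C(h+M')M'+O(h).$$
Taking $J$ large in terms of $k$ gives $M'\ll h$, and so $M\ll h$.

### Step 2: the third moment controls the second

Return to the original configuration. By Step 1 and Proposition 8, there is a positive $L\ll h$ such that:

- all entries of every $Q_{\mathbf a}$ have modulus at most $L$;
- all eigenvalues of $Q_{\mathbf a}$ are at most $L$ when $\mathbf a$ is regular.

For real $\lambda\le L$ we have $(L-\lambda)(L+\lambda)^2\ge0$, that is, $L\lambda^2+\lambda^3\le L^3+L^2\lambda$. Since $\operatorname{tr}Q_{\mathbf a}=0$, every regular $\mathbf a$ satisfies
$$L\operatorname{tr}Q_{\mathbf a}^2+\operatorname{tr}Q_{\mathbf a}^3\le ML^3.$$
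For irregular $\mathbf a$ the left side is at most $2M^3L^3$, and these have proportion at most $3/M^2$. Averaging and using (12), we find
$$\mathbb E_{\mathbf a}\operatorname{tr}Q_{\mathbf a}^2\le7ML^2.\tag{13}$$

In (11), keep only the pairs $\omega=(p,\sigma,s)$ and $\omega'=(p,\sigma',s')$ with the same $p$ and with $\sigma=\sigma'$ on $\mu_k$. Such pairs $(\sigma,\sigma')$ have proportion at least $1/k$. By (F1), the nonzero values of $e_{bb'}(a,\omega)\overline{e_{bb'}(a,\omega')}$ are then the same for all $a$. So the integrand is the probability that $\ell_p(\mathbf a;b,b')>\max(s,s')$. Integrating over $s,s'$ gives
$$\mathbb E_{\mathbf a}|Q_{\mathbf a}(b,b')|^2\ge\frac1k\,\mathbb E_{\mathbf a}\sum_p\ell_p(\mathbf a;b,b')^2.\tag{14}$$

For $1\le j\le4$ define
$$T_j=\mathbb E_{\mathbf a,b,b'}\sum_p\min_{i\le j}\ell_p(a_i;b,b')=\mathbb E_{b,b'}\sum_p\int_0^\infty\Pr_a\big(\ell_p(a;b,b')>s\big)^j\,ds.$$
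By (3), at most $R$ places contribute for each $(\mathbf a,b,b')$. Cauchy–Schwarz, (13) and (14) give $T_4^2\le7kL^2R/M$. Also $T_1\ll h$ by (3). Hölder's inequality now yields
$$T_2\le T_1^{2/3}T_4^{1/3}\ll h\,(R/M)^{1/6}.\tag{15}$$

### Step 3: cross-ratios have small average height

Let $a\ne a'$ and $b\ne b'$, and put $r=r(a,a';b,b')$. Then
$$\frac1{r-1}=\frac{(b'-a)(b-a')}{(a-a')(b-b')}.$$
Let $d_p$ be the least of the four distances between $\{a,a'\}$ and $\{b,b'\}$ at $p$. Whichever pair attains it, the triangle inequality gives
$$|b'-a|_p\,|b-a'|_p\le(d_p+|a-a'|_p)(d_p+|b-b'|_p),$$
with maxima in place of sums when $p<\infty$. Hence
$$\operatorname{ht}r\le\sum_p\log^+\frac{d_p}{|b-b'|_p}+\sum_p\log^+\frac{d_p}{|a-a'|_p}+O(1).$$
The first sum is at most $\sum_p\min\big(\ell_p(a;b,b'),\ell_p(a';b,b')\big)+O(1)$. The second is bounded in the same way with $A$ and $B$ exchanged.

If $a=a'$ or $b=b'$, then $r=1$ has height $0$. So (15), applied to both $(A,B)$ and $(B,A)$, gives
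$$\bar h:=\mathbb E_{a,a',b,b'}\operatorname{ht}r(a,a';b,b')\ll h\Big(\frac{h}{M\log h}\Big)^{1/6}+1.\tag{16}$$

### Step 4: descent

Let $f(h)$ be the largest size of a configuration of height at most $h$. We claim that there are $C_1$ and $h_0\ge48$, depending only on $k$, such that
$$f(h)\le\max\big(C_1h/\log h,\ 4f(h/16)\big)\qquad(h\ge h_0).\tag{17}$$

Take a configuration of size $M=f(h)>C_1h/\log h$. If $C_1$ and $h_0$ are large enough, then $M\ge4$, and (16) gives $12\bar h+1\le h/16$.

The quantity
$$\mathbb E_a\operatorname{ht}r(a,a_0;b_0,b_1)+\mathbb E_b\operatorname{ht}r(a_1,a_0;b,b_1)+\operatorname{ht}r(a_1,a_0;b_0,b_1)$$
has mean $3\bar h$ over $(a_0,a_1,b_0,b_1)\in A^2\times B^2$. More than half of these quadruples have $a_0\ne a_1$ and $b_0\ne b_1$. Fix such a quadruple for which the quantity is at most $6\bar h$.

The Möbius map $\psi(t)=r(t,a_0;b_0,b_1)$ preserves cross-ratios. It sends $a_0$ to $1$ and $b_1$ to $\infty$. For $b\in B\setminus\{b_1\}$ put $r_b=r(a_1,a_0;b,b_1)\ne1$. Then $r_b=(\psi(b)-\psi(a_1))/(\psi(b)-1)$, so
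$$\psi(b)=\frac{r_b-\psi(a_1)}{r_b-1},\qquad\operatorname{ht}\psi(b)\le\operatorname{ht}r_b+\operatorname{ht}\psi(a_1)+\log2.$$

By Markov's inequality, at least $M/2$ elements of $\psi(A)$ have height at most $12\bar h+1$. The same is true of at least $M/2-1\ge M/4$ elements of $\psi(B\setminus\{b_1\})$. These points contain a configuration of size at least $M/4$ and height at most $h/16$, which proves (17).

Choose $C_2\ge C_1$ so that $f(h)\le C_2h/\log h$ for $3\le h\le h_0$. For $h\ge48$ we have $\log(h/16)\ge\frac14\log h$. So (17) extends this bound to all $h\ge3$ by induction. ∎

## 5. Proof of Corollary 4

The statements about a single set follow from the bipartite ones by splitting the set in half. We may assume that $|A|=|B|=M\ge10$.

For (b), apply Theorem 3 to $-A$ and $B$.

For (a), we first delete $O(1)$ elements from each set so that the remaining elements are at most $(2|n|)^{O(1)}$. For $k=2$ this is possible by Theorem 1.

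For $k\ge3$ we use a result of Yip ([15, Proposition 4.1], in the form of [16, Corollary 2.2]): there are no positive integers $a_1<a_2<a_3\le b_1<\dots<b_7$ with $b_1\ge2|n|^{17}$ such that all $a_ib_j+n$ are $k$-th powers. List $A$ and $B$ increasingly, and assume by symmetry that $a_3\le b_3$. Yip's result gives $b_{M-6}<2|n|^{17}$. In particular $b_3<2|n|^{17}$, so the same result with the roles exchanged gives $a_{M-6}<2|n|^{17}$.

After the deletions, choose disjoint subsets of $\{-n/a:a\in A\}$ and of $B$, each of size $M/2-O(1)$. Their heights are $O(\log(2|n|))$, and their cross-ratios
$$r(-n/a,-n/a';b,b')=\frac{(ab+n)(a'b'+n)}{(ab'+n)(a'b+n)}$$
are $k$-th powers. Theorem 3 gives the stated bound. ∎
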